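\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def \Z {\mathbb{Z}}
\def \R {\mathbb{R}}
\def \E {\mathbb{E}}
\def \cT {\mathcal{T}}
\def \cF {\mathcal{F}}
\def \cL {\mathcal{L}}
\def \cP {\mathcal{P}}
\def \cB {\mathcal{B}}

\title{\bf On $t$-designs with specified weak chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The weak chromatic number of a design is the least number of colours needed to colour its points so
that no block is monochromatic. Horsley and Pike determined which weak chromatic numbers are
attained by $2$-designs of all large admissible orders. We solve this problem for $t$-designs for
every $t \geq 3$. For fixed $k>t$ and $\lambda$, and all large admissible $v$, we show that a weakly
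$2$-chromatic $t$-$(v,k,\lambda)$ design exists if and only if either $k \geq t+2$, or $t$ is odd and
$v$ is even. We also show that every integer from $3$ to $(1-o(1))M$ is the weak chromatic number of
a $t$-$(v,k,\lambda)$ design, where $M$ is the largest weak chromatic number of any such design.
\end{abstract}

\section{Introduction}

A \emph{$t$-$(v,k,\lambda)$ design} consists of a set $V$ of $v$ points and a collection $\cB$ of
$k$-subsets of $V$, called blocks, with the property that every $t$-subset of $V$ lies in exactly
$\lambda$ blocks. Blocks may be repeated. Relaxing ``exactly'' to ``at most'' gives a \emph{partial}
design. The designs with $\lambda=1$ are the Steiner systems $S(t,k,v)$.

A colouring of the points of a (partial) design is \emph{weak} if it leaves no block monochromatic.
The least number $c$ of colours in a weak colouring is the \emph{weak chromatic number}, and the
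design is then called \emph{weakly $c$-chromatic}. We drop the words ``weak'' and ``weakly'' from now
on. The $2$-chromatic designs are those which have a blocking set, that is, a set of points which
meets every block and contains none.

Counting the blocks through a set of $i$ points shows that a $t$-$(v,k,\lambda)$ design can exist
only if
$$\binom{k-i}{t-i} \ \hbox{ divides } \ \lambda\binom{v-i}{t-i} \quad \hbox{for } 0 \leq i < t.$$
We call such orders $v$ \emph{admissible}; they include all $v \equiv k \pmod{k!}$. Keevash
\cite{Ke1} proved that designs exist for all large admissible orders (see also \cite{GKLO}). Our
subject is which chromatic numbers these designs can have.

For $t=2$, Horsley and Pike \cite{HoPi} proved that $c$-chromatic designs exist for all large
admissible orders whenever $c \geq 2$, $k \geq 3$ and $(c,k) \neq (2,3)$. This extended work of de
Brandes, Phelps and R\"{o}dl \cite{DePhRo} on block size $3$ and of Linek and Wantland \cite{LiWa} on
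block size $4$. Much less is known for $t \geq 3$. Doyen and Vandensavel \cite{DoVa} constructed a
$2$-chromatic $S(3,4,v)$ for each $v \equiv 4,8 \pmod{12}$, and further infinite families were found
by Phelps and Rosa \cite{PhRo} and by Ji \cite{Ji}. A $2$-chromatic $S(t,t+1,v)$ of large order must
have $t$ odd and colour classes of equal size (see \cite{GiLo}). We are not aware of a previous proof
that $2$-chromatic systems $S(3,4,v)$ exist for all large admissible $v$, or of any infinite family
of $2$-chromatic systems $S(4,6,v)$ or $S(5,6,v)$. More background can be found in \cite{RoCo}.

Given $t$, $k$ and $\lambda$, let $M(v)$ be the largest chromatic number of a $t$-$(v,k,\lambda)$
design. We prove the following.

\begin{theorem}\label{Main}
Let $t$, $k$ and $\lambda$ be positive integers with $k>t\geq 3$, and let $\epsilon>0$. The following
hold for all sufficiently large admissible $v$.
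\begin{itemize}
\item[(a)] There is a $2$-chromatic $t$-$(v,k,\lambda)$ design if and only if either $k \geq t+2$, or
$k=t+1$, $t$ is odd and $v$ is even.
\item[(b)] There is a $c$-chromatic $t$-$(v,k,\lambda)$ design for every integer $c$ with
$3 \leq c \leq (1-\epsilon)M(v)$.
\item[(c)] $M(v)=\Theta\big((v^{t-1}/\log v)^{1/(k-1)}\big)$.
\end{itemize}
\end{theorem}

Together with \cite{HoPi}, this settles the asymptotic existence of $c$-chromatic
$t$-$(v,k,\lambda)$ designs for all $c \geq 2$, $k>t\geq 2$ and $\lambda$. For $t \geq 3$ it also
shows that the order beyond which they always exist is $\Theta((c^{k-1}\log c)^{1/(t-1)})$ as
$c \to \infty$. Part (c) follows quickly from results of R\"{o}dl and \v{S}i\v{n}ajov\'{a}
\cite{RoSi} and Cooper and Mubayi \cite{CoMu} (see also \cite{GrPhRo}). We do not know whether (b)
remains true with $\epsilon=0$.

Our main tool is a partite decomposition theorem of Keevash \cite{Ke2,Ke3}. It cannot be applied
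directly in the two \emph{critical cases} of (a), namely $k=t+1$ with $t$ odd and $v$ even, and
$k=t+2$ with $t$ even. In these cases, with colour classes as equal as possible, almost every block is
forced to meet each class in an odd number of points, but $\Theta(v^{t-1})$ blocks are forced not to.
(A similar phenomenon for $t=2$ and $k=4$ is discussed in \cite{HoPi}.) These exceptional blocks are
too few to be handled together with the others, and they must satisfy exact equations or congruences
at every set of $t-1$ points. We build them first, as decompositions of $(t-1)$-uniform hypergraphs.
The hypergraphs are obtained by rounding a random choice into the right coset of a lattice, in a way
that does not require a description of the lattice.

Section 2 collects notation and the results that we quote. In Section 3 we prove the necessity in
(a) and a completion lemma for sparse partial designs. Section 4 contains the rounding lemma, which
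is used in Section 5 to finish the proof of (a). Parts (b) and (c) are proved in Section 6.

\section{Preliminary definitions and results}

Throughout, $t$, $k$ and $\lambda$ are fixed with $k>t \geq 3$, $V$ is a set of $v$ points, and $v$
is sufficiently large. All (partial) designs have parameters $t$, $k$ and $\lambda$. Implied
constants never depend on $v$, and $(a)_i=a(a-1)\cdots(a-i+1)$. We use the inequalities of Chernoff,
Hoeffding and McDiarmid (see \cite{Mc}). Each application fails with probability at most
$\exp(-v^{\Omega(1)})$, so polynomially many of them can be made at once.

A \emph{$k$-vector} is a real function on the $k$-subsets of $V$. We identify a collection of blocks
with the $k$-vector of its multiplicities. The \emph{norm} $\|x\|$ of any vector is the sum of the
absolute values of its coordinates. For a $k$-vector $x$ and $r<k$, the $r$-vector $\partial_r x$ is
given by
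$$\partial_r x(S)=\sum_{K \supseteq S} x(K).$$
Thus a design is a non-negative integral solution of $\partial_t x=\lambda$. We write $k$-vectors as
polynomials, a set being the product of its points. A \emph{pod} is a $k$-vector
$$(u_0-w_0)(u_1-w_1)\cdots(u_t-w_t)\,z_1\cdots z_{k-t-1}$$
in which all the named points are distinct. The next result is due to Graver and Jurkat \cite{GrJu}
and Wilson \cite{Wi}; see also \cite{GrLiLi}.

\begin{theorem}[\cite{GrJu,Wi}]\label{Signed}
Let $v \geq k+t+1$. The pods span the space of $k$-vectors $x$ with $\partial_t x=0$. If $v$ is
admissible, then there is an integral $k$-vector $x$ with $\partial_t x=\lambda$.
\end{theorem}

We also need the Beck--Fiala theorem in its vector form.

\begin{theorem}[\cite{BeFi}]\label{BF}
Let $x_1,\ldots,x_n$ be real vectors of norm at most $C$, and let $\alpha_1,\ldots,\alpha_n \in \R$.
There are $\alpha'_i \in \{\lfloor \alpha_i\rfloor,\lceil \alpha_i\rceil\}$ such that every coordinate
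of $\sum_i(\alpha'_i-\alpha_i)x_i$ has absolute value at most $2C$.
\end{theorem}

Now suppose that $V$ is partitioned into parts $V_1,\ldots,V_m$. The \emph{type} of a set $A$ is
$(|A\cap V_1|,\ldots,|A \cap V_m|)$. Let $\cT$ be a set of types of $k$-sets. A \emph{$\cT$-set} is a
$k$-set whose type is in $\cT$, and an $r$-set is \emph{relevant} if it lies in a $\cT$-set. Let $G$
be a non-negative integral $r$-vector supported on relevant sets. A \emph{clique} of $G$ is a
$\cT$-set on all of whose $r$-subsets $G$ is positive. The \emph{degree vector} of an $r$-vector at a
set $A$ lists, for each type, the sum of its values on the $r$-sets of that type which contain $A$.
We call $G$ \emph{$\cT$-divisible} if there is an integral $k$-vector $x$, supported on $\cT$-sets,
such that $G$ and $\partial_r x$ have the same degree vector at every set of fewer than $r$ points.

\begin{theorem}[\cite{Ke2,Ke3}]\label{Keevash}
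Given $k>r \geq 2$, $m$ and $\eta>0$, there is an integer $h \geq k$ such that for every $\theta>0$
there is a $\gamma>0$ for which the following holds when $v$ is large. Suppose that each part has at
least $\eta v$ points, that $G$ as above is $\cT$-divisible, and that $\cF$ is a family of $f$-sets,
where $r<f\leq k$. Suppose also that
\begin{itemize}
\item[(K1)] the cliques $K$ of $G$ have weights $y_K \in [\theta v^{r-k},\theta^{-1}v^{r-k}]$ such
that $|\sum_{K \supseteq S}y_K-G(S)| \leq \gamma$ for every $r$-set $S$;
\item[(K2)] for each $j$ and each set $X$ of at most $h$ points, there are at least $\theta v$ points
$u \in V_j \setminus X$ such that $G(S)>0$ for all relevant $S$ with $u \in S \subseteq X \cup \{u\}$;
and
\item[(K3)] every $(f-1)$-set lies in at most $\gamma v$ members of $\cF$.
\end{itemize}
Then $G=\partial_r\cB$ for some collection $\cB$ of $\cT$-sets, none of which contains a member of
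$\cF$.
\end{theorem}

This is a special case, with one edge colour, of the theorem on generalised partite decompositions
which closes Section 5 of \cite{Ke3} (Theorem 5.15). In the notation used there, the translation is
as follows. Choose $q \geq mk$ with $2^{-50q^3} \leq \eta$, and split $[q]$ into $m$ parts of size at
least $k$. For each type in $\cT$, let $\mathcal{H}$ contain a complete $r$-graph on a $k$-subset of
$[q]$ of that type, the other vertices being isolated. Let $\Phi$ consist of the part-preserving
injections from subsets of $[q]$ to $V$ whose images contain no member of $\cF$. Our divisibility
condition implies that of \cite{Ke3}. For regularity, discard the cliques containing a member of
$\cF$, which changes the sums in (K1) by $O(\gamma/\theta)$, and share the weight of each other clique
equally among the $\Theta(v^{q-k})$ embeddings in $\Phi$ which produce it. Extendability follows from
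(K2) and (K3), with our $h$ equal to $q2^{50q^3}$, by embedding one vertex at a time. When we do not
mention $\cF$ in an application, it is empty.

\section{Signed designs and completions}

Given a partition of $V$, we call a $k$-set \emph{pure} if it lies within one part. An
\emph{equipartition} is a partition whose part sizes differ by at most $1$. When there are two parts
we call their points \emph{red} and \emph{blue}, and we write $a$ and $b$ for the numbers of red and
blue points. We begin with the counting argument behind the known restriction on $S(t,t+1,v)$, in a
form which allows negative multiplicities.

\begin{lemma}\label{Count}
Let $k=t+1$, let $V$ have two parts, and let $x$ be a $k$-vector for which $\partial_t x$ is a constant
$\lambda'$. If $x_R$ and $x_B$ are the sums of $x$ over the pure red and pure blue $k$-sets, then
$$(v-t)\,k!\,\big(x_B+(-1)^tx_R\big)=\lambda'\big((b)_k+(-1)^t(a)_k\big).$$
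In particular, if $v \geq 2k$ and there is a $2$-chromatic design of order $v$, then $t$ is odd and
$v$ is even.
\end{lemma}

\begin{proof}[{\bf Proof}]
Give a $t$-set with $s$ red points the weight $(-1)^ss!(t-s)!$. The weights of the $t$-subsets of a
$k$-set with $i$ red points sum to $k!$ if $i=0$, to $(-1)^tk!$ if $i=k$, and to $0$ otherwise. Hence
$$k!\big(x_B+(-1)^tx_R\big)=\lambda'\sum_{s=0}^t(-1)^s(a)_s(b)_{t-s}.$$
On multiplying by $v-t=(a-s)+(b-t+s)$ the sum telescopes, giving the identity. A $2$-colouring of a
design has $x_R=x_B=0$, so $(b)_k+(-1)^t(a)_k=0$. Since $\max\{a,b\} \geq k$, this forces $t$ to be
odd and $a=b$.
\end{proof}

If negative multiplicities are allowed, there is no other obstacle to avoiding pure blocks.

\begin{lemma}\label{Purge}
Take an equipartition of $V$ into $m$ parts, where (i) $m=3$; or (ii) $m=2$ and $k \geq t+2$; or (iii)
$m=2$, $k=t+1$, $t$ is odd and $v$ is even. There is a linear map $\pi$ on $k$-vectors which preserves
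integrality, fixes every vector that vanishes on pure sets, and satisfies
$\partial_t\pi(x)=\partial_t x$ and $\|\pi(x)\|=O(\|x\|)$. In cases (i) and (ii), $\pi(x)$ always
vanishes on pure sets. In case (iii) it does so whenever $\partial_t x$ is constant.
\end{lemma}

\begin{proof}[{\bf Proof}]
We put $\pi(x)=x-\sum x(K)p_K$, summed over the pure sets $K$, for suitable integral vectors $p_K$ of
bounded norm with $\partial_t p_K=0$. In cases (i) and (ii), let $p_K$ be a pod in which the points
$u_i$ and $z_i$ make up $K$ and the points $w_i$ lie outside the part containing $K$. In case (i) take
the $w_i$ not all in one part. Then $K$ is the only pure set appearing in $p_K$, as required.

In case (iii), any pure red set $K$ and pure blue set $K'$ are the two pure sets of a pod, and both
have coefficient $1$ because $t$ is odd. Fix a pure blue set $K_0$. Using one such pod, or the
difference of two, we can make the pure terms of $p_K$ equal to $K+K_0$ for red $K$ and to $K-K_0$ for
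blue $K$. The only pure term of $\pi(x)$ is then $(x_B-x_R)K_0$. This is zero by Lemma \ref{Count}
when $\partial_t x$ is constant.
\end{proof}

Call a symmetric function $\psi:\{1,\ldots,m\}^k \to [0,\infty)$ \emph{balanced} if its average is $1$
whenever $t$ of its arguments are fixed. By listing the parts containing the points of a $k$-set $K$
we obtain a value $\psi(K)$, which depends only on the type of $K$.

\begin{lemma}\label{Complete}
Let $\psi$ be balanced and let $\cT$ be the set of types on which it is positive. There is a $\zeta>0$
with the following property. Take an equipartition of $V$ into $m$ parts, and let $\cP$ be a partial
design on $V$ such that each $(t-1)$-set lies in at most $\zeta v$ of the $t$-sets covered by $\cP$.
If $\lambda-\partial_t\cP$ is $\cT$-divisible, then $\cP$ can be completed to a design by adding
$\cT$-sets.
\end{lemma}

\begin{proof}[{\bf Proof}]
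We apply Theorem \ref{Keevash} with $r=t$ and $G=\lambda-\partial_t\cP$. As $\psi$ is balanced, every
$t$-set is relevant. Put
$$y_K=\lambda\,\psi(K)\binom{v-t}{k-t}^{-1}\prod_{T \subseteq K,\,|T|=t}\frac{G(T)}{\lambda}.$$
For a $t$-set $S$, all but an $O(\zeta)$ fraction of the $k$-sets $K \supseteq S$ contain no covered
$t$-set other than possibly $S$, and for these the product is $G(S)/\lambda$. The average of $\psi(K)$
over $K \supseteq S$ is $1+O(1/v)$. So $\sum_{K \supseteq S}y_K=G(S)+O(\zeta)$. In (K2), at most
$2^h\zeta v$ points outside $X$ fail. Thus (K1) and (K2) hold, with $\theta$ independent of $\zeta$,
once $\zeta$ is small.
\end{proof}

We will use two kinds of balanced function. For $m=2$ and an even integer $q$ with $t<q \leq k$, let
$$\psi_q(j_1,\ldots,j_k)=1-\binom{k}{q}^{-1}\sum_{A \subseteq \{1,\ldots,k\},\,|A|=q}\ \prod_{i \in A}(-1)^{j_i}.$$
Each product averages to zero when $t$ arguments are fixed, so $\psi_q$ is balanced. It vanishes on
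pure sets because $q$ is even. If $q<k$ then it is positive on all other $k$-sets: when
$j_i \neq j_{i'}$, some $A$ contains $i$ but not $i'$, and exchanging them changes the sign of the
product. If $q=k$ then it is positive exactly on the $k$-sets with an odd number of red points.

For $m=3$, let $k_1,k_2,k_3$ be the numbers of arguments equal to $1,2,3$, and let
$$\psi^*=1-\frac{1}{2^k+2(-1)^k}\sum_{j=1}^3 2^{k_j}(-1)^{k-k_j}.$$
Each term of the sum averages to zero over any one argument, and $\psi^*$ vanishes on pure sets. On
other $k$-sets the sum has absolute value at most $2^{k-1}+3<2^k-2$, as $k \geq 4$. So $\psi^*$ is
balanced, and is positive exactly on the $k$-sets which are not pure.

\begin{lemma}\label{Embed}
There is a $\zeta>0$ such that, for all large admissible $v$, every $c$-chromatic partial design with
at most $\zeta v$ points is contained in a design of order $v$ with chromatic number at most
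$\max\{c,3\}$.
\end{lemma}

\begin{proof}[{\bf Proof}]
Take $\zeta<\frac14$ as in Lemma \ref{Complete} for $\psi^*$. Place the partial design $\cP$ on a
subset of $V$ and colour it with colours $1,\ldots,c$. Choose an equipartition $(V_1,V_2,V_3)$ of $V$
with the points of colour $2$ in $V_2$, those of colour $3$ in $V_3$, and all other coloured points in
$V_1$. Give colour $j$ to the uncoloured points of $V_j$. Every monochromatic $k$-set is now pure.
With $x$ from Theorem \ref{Signed} we have $\lambda-\partial_t\cP=\partial_t\pi(x-\cP)$, which gives
the divisibility required by Lemma \ref{Complete}. So $\cP$ can be completed without adding a pure
block.
\end{proof}

\section{A rounding lemma}

In this section $r \geq 2$ is fixed and $V$ has an equipartition into red and blue points. An
\emph{octahedron} is an $r$-vector $\kappa=(u_1-w_1)\cdots(u_r-w_r)$ on $2r$ distinct points in which
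$u_i$ and $w_i$ have the same colour for each $i$. Its \emph{faces} are the $2^r$ sets on which it is
non-zero, and its \emph{root} is the face $\{u_1,\ldots,u_r\}$. All its faces have the same type.

Fix a finite set $A$. An \emph{array} is a function from the $r$-subsets of $V$ to $\R^A$. For
$g \in \R^A$ and an $r$-vector $\kappa$, we write $g\kappa$ for the array $S \mapsto \kappa(S)g$. For
each $s \in \{0,\ldots,r\}$, fix a probability distribution $\mu_s$ with finite support
$\Omega_s \subseteq \Z^A$ and mean $\bar\mu_s$. Let $\Lambda_s$ be the group generated by the
differences of members of $\Omega_s$. If $S$ has $s$ red points, we also use $S$ in place of the
subscript $s$. Finally, let $Y$ be the random array whose values $Y(S)$ are independent and have the
distributions $\mu_S$.

The lemma says that a few changes move $Y$ into a prescribed coset. The last step of its proof is a
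random greedy argument of the kind used in \cite{Ke1}.

\begin{lemma}\label{Round}
Fix $\epsilon>0$. Let $\cL$ be an additive group of integral arrays, and let $Z^0$ and $Z^*$ be arrays,
such that for every $r$-set $S$
\begin{itemize}
\item[(R1)] $Z^0(S) \in \Omega_S+\Lambda_S$, and $X(S) \in \Lambda_S$ for all $X \in \cL$;
\item[(R2)] $g\kappa \in \cL$ for every $g \in \Lambda_S$ and every octahedron $\kappa$ with root $S$;
and
\item[(R3)] $Z^*(S)=\bar\mu_S+O(1/v)$, and $Z^*-Z^0$ is a real linear combination of members of $\cL$
of norm $O(1)$.
\end{itemize}
Then with probability $1-o(1)$ there is a $Z \in Z^0+\cL$ such that $Z(S) \in \Omega_S$ for all $S$,
and each $(r-1)$-set lies in at most $\epsilon v$ sets $S$ with $Z(S) \neq Y(S)$.
\end{lemma}

\begin{proof}[{\bf Proof}]
Let $\zeta \in (0,\epsilon^2)$ be a sufficiently small constant. The implied constants below do not
depend on $\zeta$.

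{\bf Step 1: a real approximation.} Let $\bar\kappa_S$ be the average of the octahedra with root $S$.
Then $\bar\kappa_S(S)=1$, and $\bar\kappa_S(S')=O(v^{-j})$ when $|S' \setminus S|=j$. Put
$$Z'=Z^*+\sum_S (Y(S)-\bar\mu_S)\bar\kappa_S.$$
Since $Y(S)-\bar\mu_S$ is in the real span of $\Lambda_S$, (R2) and (R3) show that $Z'-Z^0$ is a real
combination of members of $\cL$ of norm $O(1)$. The error $e=Z'-Y$ satisfies
$$e(S')=O(1/v)+\sum_{S \neq S'}\bar\kappa_S(S')(Y(S)-\bar\mu_S).$$
The summands are independent with mean zero, and
$\sum_{S \neq S'}\bar\kappa_S(S')^2=\sum_{j=1}^rO(v^jv^{-2j})=O(1/v)$. By Hoeffding's inequality, with
probability $1-o(1)$ we have $e(S')=O(v^{-1/3})$ for all $S'$.

For $\omega,\omega' \in \Omega_S$, say that an octahedron with root $S$ \emph{suits}
$(S,\omega,\omega')$ if $Y$ equals $\omega$ on its non-root faces of coefficient $1$, and equals
$\omega'$ on its faces of coefficient $-1$. Choose $w_1,\ldots,w_r$ in turn. Each choice prescribes $Y$
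on boundedly many sets containing the new point. By Chernoff's inequality there is therefore a
constant $\beta>0$, independent of $\zeta$, such that with probability $1-o(1)$ every triple
$(S,\omega,\omega')$ is suited by at least $\beta v^r$ octahedra. Fix $Y$ with both of these
properties.

{\bf Step 2: an integral approximation.} By (R1), $e(S)$ lies in the real span of $\Lambda_S$. Fix a
basis of each group $\Lambda_s$, and measure coordinates and norms in its span with respect to that
basis. This changes norms by bounded factors only.

Choose a family $\Gamma$ of $r$-sets such that each $(r-1)$-set lies in at most $\zeta v$ of its
members, and each $S \notin \Gamma$ is the root of an octahedron $\kappa_S$ whose other faces are in
$\Gamma$. A random family of density $\zeta/2$ will do. The linear map
$X \mapsto X-\sum_{S \notin \Gamma}X(S)\kappa_S$ takes $\cL$ into itself, produces arrays supported on
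$\Gamma$, and multiplies norms by at most $2^r$. Applying it to $Z'-Z^0$, we obtain
\begin{equation}\label{Expansion}
Z'-Z^0=\sum_{S \notin \Gamma}\sum_g \alpha_{S,g}\,g\kappa_S+\sum_i\alpha_iX_i,
\end{equation}
where the coefficients are real, $g$ runs over the basis of $\Lambda_S$, and the $X_i$ are members of
$\cL$ of norm $O(1)$ supported on $\Gamma$.

Rounding each coefficient in (\ref{Expansion}) up or down replaces $Z'$ by an array
$Z'' \in Z^0+\cL$. Put $e'=Z''-Y$, so that $e'(S) \in \Lambda_S$. If $S \notin \Gamma$, the only term
of (\ref{Expansion}) with a non-zero $g$-coordinate at $S$ is $\alpha_{S,g}\,g\kappa_S$. Hence the
integer $e'(S)_g$ differs from $e(S)_g$ by less than $1$. Writing $\sigma_{S,g} \in \{0,\pm1\}$ for the
sign of $e(S)_g$, we therefore have $|e'(S)_g|=\sigma_{S,g}e'(S)_g$, however we round.

Give each array on the right of (\ref{Expansion}) an extra coordinate for every $(r-1)$-set $T$. This
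is $\sigma_{S,g}$ for the array $g\kappa_S$ if $T \subseteq S$, and is zero in all other cases. The
norms are still $O(1)$. By Theorem \ref{BF} we can round so that every coordinate of $e'-e$ is $O(1)$
and, for every $T$,
$$\sum_{S \supseteq T,\,S \notin \Gamma}\ \sum_g\sigma_{S,g}\big(e'(S)_g-e(S)_g\big)=O(1).$$
The sets outside $\Gamma$ thus contribute $O(v^{2/3})$ to the following sum, and each set in $\Gamma$
contributes $O(1)$. So
\begin{equation}\label{Sparse}
\sum_{S \supseteq T}\|e'(S)\|=O(\zeta v) \quad \hbox{for every $(r-1)$-set $T$.}
\end{equation}

{\bf Step 3: dispersing the error.} Write each $e'(S)$ as a sum of $O(\|e'(S)\|)$ differences
$\omega-\omega'$ of members of $\Omega_S$, and list the resulting triples $(S,\omega,\omega')$. By
(\ref{Sparse}), for $0 \leq j<r$ a given $j$-set lies in $S$ for $O(\zeta v^{r-j})$ of the triples.

For each triple in turn, choose uniformly at random an octahedron which suits it and has no
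\emph{used} non-root face, and then declare its non-root faces used. Stop if some $(r-1)$-set lies in
more than $\sqrt\zeta\,v$ used sets. Until this happens, at most $2^r\sqrt\zeta\,v^r$ octahedra with a
given root have a used non-root face, so there are at least $\beta v^r/2$ choices at each stage.

Fix an $(r-1)$-set $T$. For a triple with $|S \cap T|=j$, the probability that the chosen octahedron
has a face containing $T$ is $O(v^{-(r-1-j)})$, whatever the earlier choices were, and at most two of
its faces contain $T$. These probability bounds sum to $O(\zeta v)$. Comparing with independent
trials and using Chernoff's inequality, we see that with probability $1-o(1)$ the process treats
every triple without any $T$ exceeding the limit. Fix such an outcome.

Obtain $Z$ from $Z''=Y+e'$ by subtracting $(\omega-\omega')\kappa$ for each triple and its octahedron
$\kappa$. Then $Z \in Z^0+\cL$ by (R2). The terms at the roots cancel $e'$. Each remaining term alters
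$Y$ at its own used set, either from $\omega$ to $\omega'$ or from $\omega'$ to $\omega$. Thus $Z$ has
the required properties.
\end{proof}

\section{Asymptotic existence of $2$-chromatic designs}

Until the final proof of this section we assume that $v$ is admissible and that we are in a critical
case. Take an equipartition of $V$ into red and blue points, and put
$$r=t-1, \qquad d=k-r, \qquad I=\{2,4,\ldots,k-2\}.$$
Then $k$ is even. Either $d=2$, $r$ is even and $a=b$, or $d=3$, $r$ is odd and $k \geq 6$. Call a
$k$-set \emph{odd} if it has an odd number of red points. The $k$-sets which are neither odd nor pure
are those whose number of red points is in $I$. We first find how often these sets must be used.

\begin{lemma}\label{Fractional}
There is a $k$-vector $x^*$ with $\partial_tx^*=\lambda$ which vanishes on pure sets and which, for
each $i \in I$, takes a constant value
$$\xi_i=2\lambda\, i(k-i)\,(d-1)!\,v^{-d}\,(1+O(1/v))$$
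on the $k$-sets with $i$ red points.
\end{lemma}

\begin{proof}[{\bf Proof}]
Let $\tau_i=(a)_i(b)_{k-i}$ and $\phi(i)=(1-\frac ik)\tau_0+\frac ik\tau_k$. The polynomial $\phi$ has
degree less than $k-t$, since $a=b$ when $k=t+1$. On a $k$-set with $i$ red points, let $x^*$ equal
$$\xi_i=\lambda\binom{v-t}{k-t}^{-1}\left(1-(-1)^i\frac{\phi(i)}{\tau_i}\right).$$
Then $\xi_0=\xi_k=0$. The sum of $(-1)^i\phi(i)/\tau_i$ over the $k$-sets containing a given $t$-set
with $s$ red points is
$$\frac{(-1)^s}{(a)_s(b)_{t-s}(k-t)!}\sum_{j=0}^{k-t}(-1)^j\binom{k-t}{j}\phi(s+j)=0,$$
so $\partial_tx^*=\lambda$. Finally, with $n=v/2$,
$$\tau_i=n^k+n^{k-1}\Big(i(a-n)+(k-i)(b-n)-\tbinom k2+i(k-i)\Big)+O(n^{k-2}).$$
The term $i(k-i)$ vanishes at $0$ and $k$, and the other displayed terms have degree at most $1$ in
$i$. Hence $\tau_i-\phi(i)=n^{k-1}i(k-i)+O(n^{k-2})$, which gives the estimate.
\end{proof}

Let $S$ be an $r$-set with $s$ red points, and let $J_s=\{j: 0 \leq j \leq d,\ s+j \in I\}$. Given a
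$k$-vector $x$, let $n_j$ be the sum of $x$ over the $k$-sets which contain $S$ and have $s+j$ red
points. For $x=x^*$ and $j \in J_s$, Lemma \ref{Fractional} gives $n_j=\rho_{s,j}+O(1/v)$, where
\begin{equation}\label{Rho}
\rho_{s,j}=\frac{\lambda(s+j)(k-s-j)}{d\,2^{d-1}}\binom dj.
\end{equation}
If $\partial_tx$ is a constant $\lambda'$, then summing over the red and the blue extensions of $S$ to
a $t$-set gives
$$\sum_j jn_j=\lambda'(a-s) \quad \hbox{and} \quad \sum_j(d-j)n_j=\lambda'(b-r+s).$$
If $x$ is also integral and vanishes on pure sets, it follows that $(n_j)_{j \in J_s}$ satisfies the
following condition, which we call $C_s(\lambda')$.
\begin{center}
\begin{tabular}{|c|l|l|}
\hline
 & $s$ even & $s$ odd \\ \hline
$d=2$ & $n_2-n_0=\lambda'(r-2s)/2$ & $n_1 \equiv \lambda'(a-s) \pmod 2$ \\
$d=3$ & $n_0+n_2 \equiv \lambda'(b-r+s) \pmod 2$ & $n_1+n_3 \equiv \lambda'(a-s) \pmod 2$ \\ \hline
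\end{tabular}
\end{center}
Here $n_0$ is omitted when $s=0$, and $n_d$ is omitted when $s=r$. These conditions depend on $v$ only
through the parities of $a$ and $b$, which we may regard as fixed.

\begin{lemma}\label{Local}
For each $s \in \{0,\ldots,r\}$ there is a finitely supported probability distribution $\nu_s$ on the
non-negative integral solutions of $C_s(\lambda)$, with mean $\rho_s=(\rho_{s,j})_{j \in J_s}$, such
that the differences of members of its support generate the group of integral solutions of $C_s(0)$.
\end{lemma}

\begin{proof}[{\bf Proof}]
Suppose that $d=2$ and $s$ is even. By (\ref{Rho}), $\rho_s$ is itself a solution of $C_s(\lambda)$ in
positive integers. If $s \in \{0,r\}$, then $C_s(0)$ has only the zero solution and we concentrate
$\nu_s$ on $\rho_s$. Otherwise take $\nu_s$ uniform on $\rho_s$ and $\rho_s \pm (1,1)$.

In the other cases $C_s(\lambda)$ prescribes the parity of the sum of the coordinates. The convex hull
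of its non-negative solutions therefore contains every non-negative vector with sum at least $1$. All
coordinates of $\rho_s$ are positive. Moreover $J_s$ contains some $j$ with $0<j<d$, and then
$\rho_{s,j} \geq 2$ by (\ref{Rho}), using $k \geq 6$ when $d=3$. So $\rho_s$ is an interior point of
the hull. It is thus a convex combination of finitely many non-negative solutions in which any
prescribed finite set of them has positive weights. Prescribe a set whose differences generate the
solutions of $C_s(0)$.
\end{proof}

We can now construct all the blocks of our design which are not odd.

\begin{lemma}\label{EvenBlocks}
Let $\cT$ be the set of types of odd $k$-sets. There is a partial design $\cP$ on $V$ with no pure
block such that each $r$-set lies in $O(1)$ blocks and $\lambda-\partial_t\cP$ is $\cT$-divisible.
\end{lemma}

\begin{proof}[{\bf Proof}]
Fix an integer $L$ larger than every coordinate occurring in the supports of the $\nu_s$, and put
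$A=I \times \{1,\ldots,L\}$. Define a distribution $\mu_s$ on $\{0,1\}^A$ as follows. Sample $(n_j)$
from $\nu_s$. For each $j \in J_s$, set a uniformly random set of $n_j$ of the coordinates
$(s+j,\ell)$ equal to $1$. Set all other coordinates equal to $0$. The mean of coordinate
$(s+j,\ell)$ is $\rho_{s,j}/L$.

For $g \in \Z^A$, call the numbers $\sum_\ell g_{s+j,\ell}$, for $j \in J_s$, its \emph{row sums}. For
each $j \in J_s$ we have $0<n_j<L$ with positive probability, so $\Lambda_s$ contains the difference
of the unit vectors at $(s+j,\ell)$ and $(s+j,\ell')$. By Lemma \ref{Local}, $\Lambda_s$ therefore
consists of all integral vectors supported on the coordinates $(s+j,\ell)$, $j \in J_s$, whose row
sums satisfy $C_s(0)$.

A \emph{layered vector} is a $k$-vector $x$ which vanishes on pure sets, together with, for each
$i \in I$, a splitting $x_{i,1}+\cdots+x_{i,L}$ of its restriction to the sets with $i$ red points into
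$L$ \emph{layers} supported on those sets. It is integral if $x$ and all its layers are. Its
\emph{profile} is the array whose $(i,\ell)$-coordinate at $S$ is $\partial_rx_{i,\ell}(S)$. Let $\cL$
be the group of profiles of integral layered vectors with $\partial_tx=0$. By Theorem \ref{Signed} and
Lemma \ref{Purge}, there is an integral layered vector $x^0$ with $\partial_tx^0=\lambda$. Let $Z^0$ be
its profile, and let $Z^*$ be the profile of $x^*$ split into equal layers.

{\bf The hypotheses of Lemma \ref{Round}.} Condition (R1) follows from $C_s(\lambda)$, $C_s(0)$ and our
description of $\Lambda_s$. The first part of (R3) follows from (\ref{Rho}). The $k$-vector $x^*-x^0$ is
a real combination of pods and is fixed by $\pi$, so it is a real combination of images of pods under
$\pi$. Place these in the first layers. The layers can then be adjusted by real multiples of layered
vectors which have $1$ on some $k$-set in one layer and $-1$ on the same set in another. All these
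vectors have profiles in $\cL$ of norm $O(1)$, and so (R3) holds.

For (R2), let $\kappa$ be an octahedron whose faces have $s$ red points. If $D$ is a set of $d$
further points, then $\partial_r(\kappa D)=\kappa$, since the terms cancel at any $r$-set which misses
one of the pairs $\{u_i,w_i\}$. Placing $\kappa D$ in one layer and $-\kappa D$ in another, where $D$
has $j \in J_s$ red points, we see that $g\kappa \in \cL$ for all $g \in \Lambda_s$ with zero row sums.

Next consider the pod $\kappa\,(u-w)(u'-w')D'$, where $u$ and $u'$ are red, $w$ and $w'$ are blue, and
$|D'|=d-2$. At the root of $\kappa$ it has $(n_0,\ldots,n_d)=(1,-2,1)$ if $d=2$. If $d=3$ it has
$(1,-2,1,0)$ or $(0,1,-2,1)$, according to the colour of $D'$. It vanishes on pure sets unless $s=0$ and
$n_0 \neq 0$, or $s=r$ and $n_d \neq 0$. When it does vanish on them, placing it in the first layers
gives a profile $g\kappa$ in which $g$ has row sums $(n_j)_{j \in J_s}$. Up to sign, the row sums
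obtained are
\begin{itemize}
\item $(1,1)$, if $d=2$, $s$ is even and $0<s<r$;
\item $(2)$, if $d=2$ and $s$ is odd, or if $d=3$ and $s \in \{0,r\}$; and
\item $(1,1)$ and one of $(2,0)$ and $(0,2)$, if $d=3$ and $0<s<r$.
\end{itemize}
In each case they generate the solutions of $C_s(0)$, and in the remaining case $C_s(0)$ has only the
zero solution. This proves (R2).

{\bf Replacing the layers by blocks.} Apply Lemma \ref{Round} with a small constant $\epsilon$. We
obtain an integral layered vector $x$ with $\partial_tx=\lambda$ such that each
$G_{i,\ell}=\partial_rx_{i,\ell}$ takes values in $\{0,1\}$ and is close to the $(i,\ell)$-coordinate
of $Y$. We treat the pairs $(i,\ell)$ in turn, applying Theorem \ref{Keevash} to $G_{i,\ell}$ with the
single type $(i,k-i)$. Divisibility is witnessed by $x_{i,\ell}$.

The $(i,\ell)$-coordinate of $Y$ is $1$ on each relevant $r$-set $S$ independently, with the positive
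constant probability $p_S=\rho_{s,i-s}/L$, where $s$ is the number of red points of $S$. By Chernoff's
inequality we may assume that $Y$ was chosen so that the following holds for all $(i,\ell)$. Take a
colour and at most $2^h$ distinct $(r-1)$-sets $T$, each of which becomes relevant on adding a point $u$
of that colour. Then the number of such points $u$ with $G_{i,\ell}(T \cup \{u\})=1$ for all these $T$
is
$$\frac v2\prod_Tp_{T \cup \{u\}}+O(\epsilon v).$$
This gives (K2).

Let $\Pi$ be the product of $p_S$ over the $r$-subsets $S$ of a $k$-set of type $(i,k-i)$, and let $N_S$
be the number of $k$-sets of this type containing $S$. Adding one point at a time, we see that a set
$S$ with $G_{i,\ell}(S)=1$ lies in $(1+O(\epsilon))N_S\Pi/p_S$ cliques. By (\ref{Rho}),
$p_S=\xi_iN_S/L+O(1/v)$. So the constant weights $y_K=\xi_i/(L\Pi)=\Theta(v^{r-k})$ give (K1). In both
conditions $\theta$ can be chosen before $\epsilon$.

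Let $\cF$ consist of the $t$-sets covered by the blocks chosen for earlier pairs. Each $r$-set lies in
at most one block for each pair, so (K3) holds. Theorem \ref{Keevash} gives a collection
$\cP_{i,\ell}$ of $k$-sets with $i$ red points, containing no member of $\cF$, such that
\begin{equation}\label{SameShadow}
\partial_r\cP_{i,\ell}=\partial_rx_{i,\ell}.
\end{equation}
The union $\cP$ of these collections has no pure block. It covers each $t$-set at most once and each
$r$-set at most $|A|$ times.

{\bf Divisibility.} Let $Q$ be a set of at most $r$ points, and let $y$ be a $k$-vector supported on
sets with $i$ red points. The degree vector of $\partial_ty$ at $Q$ is $\sum_{K \supseteq Q}y(K)$ times
a vector depending only on $i$ and $Q$, and this sum is determined by $\partial_ry$. By
(\ref{SameShadow}), $\lambda-\partial_t\cP$ therefore has the same degree vector at $Q$ as
$\partial_t(x-\sum_{i,\ell}x_{i,\ell})$. The vector $x-\sum_{i,\ell}x_{i,\ell}$ is integral and is
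supported on odd sets, as required.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Main}(a)}]
Necessity is given by Lemma \ref{Count}. For sufficiency, take an equipartition of $V$ into two parts.
We need a design with no pure block. In a critical case, apply Lemma \ref{Complete} with $\psi_k$ to
the partial design of Lemma \ref{EvenBlocks}. The added blocks are odd, and so are not pure. In every
other case there is an even $q$ with $t<q<k$. We then apply Lemma \ref{Complete} with $\psi_q$ to the
empty partial design, the divisibility being supplied by Theorem \ref{Signed} and Lemma \ref{Purge}.
\end{proof}

\section{Asymptotic existence of $c$-chromatic designs}

Write $M_0(v)=(v^{t-1}/\log v)^{1/(k-1)}$. We first prove Theorem \ref{Main}(c), together with the
lower part of the range in (b).

\begin{lemma}\label{Order}
There is a $\delta>0$ such that, for large admissible $v$, a $c$-chromatic design of order $v$ exists
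whenever $3 \leq c \leq \delta M_0(v)$. Every partial design on $u \geq 2$ points has chromatic number
$O(M_0(u))$.
\end{lemma}

\begin{proof}[{\bf Proof}]
R\"{o}dl and \v{S}i\v{n}ajov\'{a} \cite{RoSi} proved that for every $u \geq k$ there is a partial
$t$-$(u,k,1)$ design in which every set containing no block has size
$O(u^{(k-t)/(k-1)}(\log u)^{1/(k-1)})$. Its chromatic number is $\Omega(M_0(u))$. Take
$u=\lfloor\zeta v\rfloor$, with $\zeta$ from Lemma \ref{Embed}. As in \cite{HoPi}, deleting blocks one
at a time lowers the chromatic number in steps of at most $1$. So we can reach any $c$ in the stated
range, and then apply Lemma \ref{Embed}.

Cooper and Mubayi \cite{CoMu} proved that a $k$-uniform hypergraph of maximum degree $\Delta$, in which
every $l$-set lies in at most $\Delta^{(k-l)/(k-1)}/f$ edges for $2 \leq l<k$, has chromatic number
$O((\Delta/\log f)^{1/(k-1)})$. For the distinct blocks of a design of order $v$ we have
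$\Delta=\Theta(v^{t-1})$, and an $l$-set lies in $O(v^{\max\{t-l,0\}})$ blocks. Since
$$\frac{(t-1)(k-l)}{k-1}-\max\{t-l,0\} \geq \frac1{k-1} \quad \hbox{for } 2 \leq l<k,$$
we may take $f=v^{1/k}$. Thus $M(v)=O(M_0(v))$. By Lemma \ref{Embed}, a partial design on $u$ points
lies in a design of order $O(u)$, and the second claim follows.
\end{proof}

To reach the larger values of $c$, we keep part of a design with chromatic number $M(v)$ and rebuild
the rest. The starting design is arbitrary, so its blocks may overlap in irregular ways. We allow for
this by normalising the weight of each clique separately.

\begin{lemma}\label{Rebuild}
For each $\eta>0$ there is a $\gamma>0$ with the following property. Let $(V,\cB)$ be a design, and let
$W$ contain each point independently with probability $p \in [\eta,1-\eta]$. With probability at least
$1-\exp(-v^{1/4})$ the following holds. For every family $\cF$ of $k$-sets with at most $\gamma v$
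members through any $(k-1)$-set, the blocks disjoint from $W$ can be completed to a design on $V$ by
adding blocks which meet $W$ and are not in $\cF$.
\end{lemma}

\begin{proof}[{\bf Proof}]
We apply Theorem \ref{Keevash} with $r=t$ and the parts $W$ and $V \setminus W$, which we may assume
have at least $\eta v/2$ points each. Let $\cT$ consist of the types of $k$-sets which meet $W$. Let
$G(T)$ be the number of blocks which contain $T$ and meet $W$. Those blocks show that $G$ is
$\cT$-divisible. For a $t$-set $T$, let $N(T)$ be the union of the $\lambda$ blocks containing it, so
that $G(T)$ is determined by $W \cap N(T)$.

In (K2), every point of $W \setminus X$ qualifies. For the other part, choose a point
$z_{Q,u} \in N(Q \cup \{u\}) \setminus (Q \cup \{u\})$ for each $(t-1)$-set $Q \subseteq X$ and each
$u \notin X$. The point $u$ qualifies if $u \notin W$ and all the points $z_{Q,u}$ are in $W$, and this
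has probability at least $\eta^{1+2^h}$. A point $z$ equals $z_{Q,u}$ for only $O(1)$ pairs $(Q,u)$,
because $u$ must lie in $N(Q \cup \{z\})$. So (K2) follows from McDiarmid's inequality.

For a $k$-set $K$, let $g_K$ be the product of $G$ over the $t$-subsets of $K$, and let
$\bar g_K=\E[g_K \mid W \cap K]$. Put
$$y_K=\lambda\binom{v-t}{k-t}^{-1}\frac{g_K}{\bar g_K}$$
if $K$ meets $W$, and put $y_K=0$ otherwise. The value $g_K$ is a bounded integer which depends on $O(1)$
points. If $K$ meets $W$, then $g_K$ is positive whenever those of these points outside $K$ all lie in
$W$, so $\bar g_K$ is bounded away from zero. Hence $y_K=\Theta(v^{t-k})$ on cliques, and $y_K=0$ on
all other $k$-sets.

Fix a $t$-set $T$. Say that a point $z \notin T$ \emph{affects} a $k$-set $K \supseteq T$ if
$z \in N(T')$ for some $t$-subset $T' \neq T$ of $K$. Each such point affects $O(v^{k-t-1})$ sets.
Indeed, either $z \in K$, or a point $u \in T' \setminus T$ lies in $N((T' \setminus \{u\}) \cup \{z\})$,
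which leaves $O(1)$ choices for $u$ once the rest of $K$ is known.

Suppose that no point of $N(T) \setminus T$ affects $K$, as is the case for all but $O(v^{k-t-1})$ sets
$K \supseteq T$. Write $g_K=G(T)g'_K$, where $g'_K$ is the product over the other $t$-subsets. The pair
$(g'_K,W \cap K)$ is determined by points outside $N(T) \setminus T$. Therefore
$\bar g_K=\E[G(T) \mid W \cap T]\;\E[g'_K \mid W \cap K]$, and
$$\E[y_K \mid W \cap N(T)]=\binom{v-t}{k-t}^{-1}G(T)\,
\frac{\lambda\,\mathbb{P}(K \hbox{ meets } W \mid W \cap T)}{\E[G(T) \mid W \cap T]}
=\binom{v-t}{k-t}^{-1}G(T).$$
The last equality holds because each of the $\lambda$ blocks through $T$ has the same conditional
probability of meeting $W$ as $K$ has.

Given $W \cap N(T)$, the sum $\sum_{K \supseteq T}y_K$ thus has expectation $G(T)+O(1/v)$. Moving one
point outside $N(T)$ into or out of $W$ changes only the weights of the sets it affects, and so changes
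the sum by $O(1/v)$. By McDiarmid's inequality, the sum is within $v^{-1/3}$ of $G(T)$ except with
probability $\exp(-\Omega(v^{1/3}))$. A union bound over $T$ gives (K1), and (K3) is our assumption on
$\cF$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Main}(b) and (c)}]
Lemma \ref{Order} gives (c), and allows us to assume in (b) that
$\delta M_0(v)<c \leq (1-\epsilon)M(v)$. By the same lemma there is a constant $\eta \in (0,\frac14)$
such that every partial design on at most $2\eta v$ points has chromatic number less than
$\min\{\delta M_0(v),\epsilon M(v)\}$. Let $(V,\cB)$ be a design with chromatic number $M(v)$. For
$U \subseteq V$, let $\chi(U)$ be the chromatic number of the partial design formed by the blocks
inside $U$.

Label the points independently and uniformly from $\{1,\ldots,v^3\}$. For each multiple $p$ of $v^{-3}$
in $[\eta,1-\eta]$, let $W_p$ be the set of points with label at most $pv^3$. With probability $1-o(1)$
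the labels are distinct, and every $W_p$ has $(p+o(1))v$ points and satisfies the conclusion of Lemma
\ref{Rebuild}. Fix such a labelling. For the smallest $p$ we have
$\chi(V \setminus W_p) \geq M(v)-\chi(W_p) \geq c$, and for the largest we have
$\chi(V \setminus W_p)<c$. Consecutive sets $W_p$ differ by at most one point, so
$\chi(V \setminus W)=c$ for some $W=W_p$.

Take a $c$-colouring of the partial design on $V \setminus W$. At least $c/2$ of its classes have at
most $2v/c$ points. As $c$ tends to infinity with $v$, we can select $\lceil 2/\gamma\rceil$ of these
classes and share the points of $W$ evenly among them, where $\gamma$ is given by Lemma \ref{Rebuild}.
Each selected class then has at most $\gamma v$ points. Let $\cF$ consist of the $k$-sets contained in
a selected class, and complete the design as in Lemma \ref{Rebuild}. Every new block meets $W$ and is
not in $\cF$, so it is not monochromatic. The resulting design has a $c$-colouring and contains a
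$c$-chromatic partial design. It is therefore $c$-chromatic.
\end{proof}

\end{document}
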